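# Bernstein roots and zeta functions with differential forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veys showed that every monodromy eigenvalue of a polynomial $f$ is induced by a pole of the topological zeta function of $f$ and some differential form. Bories showed that the roots of the Bernstein polynomial of $f$ cannot be matched with such poles. We prove, in all dimensions and for arbitrary singularities, that a version with Bernstein roots does hold when $f^s$ is replaced by $\mathfrak a f^s$ for a sufficiently ample ideal $\mathfrak a$. Every root is then a pole for some form $g\,dx$ with $g\in\mathfrak a$, and also a root of the Bernstein polynomial of $gf^s$. All other poles are integers, and a twist by a character removes them. For each eigenvalue, one of these numbers is also a pole of the complex zeta function of the same form.

## Introduction

**0.1.** Let $f:(\mathbb C^n,0)\to(\mathbb C,0)$ be a nonzero polynomial germ, with $n\ge2$. Three sets of numbers attached to $f$ agree modulo $\mathbb Z$:

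- the poles of the distribution $|f|^{2s}$ near $0$;
- the roots of the local Bernstein polynomial $b_f$;
- the $s_0$ for which $\exp(2\pi\sqrt{-1}s_0)$ is a monodromy eigenvalue of $f$ near $0$.

This follows from work of Bernstein, Barlet [Ba], Kashiwara [Ka2] and Malgrange [Ma].

**0.2.** For the $p$-adic, motivic and topological zeta functions, the monodromy conjecture predicts that poles induce eigenvalues. Its strong form predicts that poles are roots of $b_f$. The strong form is known for curves [Lo], for hyperplane arrangements [DY], for poles of order at least $n-1$ [Es], and for the numbers coming from the log canonical model [BSZ]. See [Ve2] for a survey.

**0.3.** These zeta functions have few poles, so a converse requires differential forms $\omega=g\,dx$. Veys [Ve1] proved that each eigenvalue is induced by a pole of the topological zeta function of $f$ and a suitable $\omega$. He asked for a list of forms, containing $dx$, whose poles induce exactly the eigenvalues. Némethi and Veys [NV] found such lists for $n=2$; see also [FV].

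A pole that induces an eigenvalue need not be related to the Milnor fibre. Even a smooth $f$ has forms whose poles induce roots of unity of any order (Example 3.6). One would therefore like the poles to be Bernstein roots. Bories [Bo] asked for a list of forms whose poles are exactly the roots of $b_f$, and showed that none exists in general, already for $n=2$.

**0.4.** We show that the answer changes when the Bernstein polynomial takes the forms into account. For an ideal $\mathfrak a$, let $b_{f,\mathfrak a}$ be the Bernstein polynomial of $\mathfrak af^s$, and write $b_{f,g}$ when $\mathfrak a=(g)$; see (1.1). Starting from an embedded resolution of $f$, we define in (2.2) a decreasing sequence of ideals $\mathfrak a_m$, each containing a power of $f$.

**Theorem.** *Let $\mathfrak a=\mathfrak a_m$ with $m$ sufficiently large.*

*(1) The roots of $b_{f,\mathfrak a}$ are simple, and they induce exactly the monodromy eigenvalues of $f$ near $0$. An eigenvalue with a Jordan block of size $k$ is induced by at least $k$ roots.*

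*(2) For every root $s_0$ of $b_{f,\mathfrak a}$ there is a form $\omega=g\,dx$, with $g\in\mathfrak a$, such that*

- *$s_0$ is a pole of $Z_{top,0}(f,\omega;s)$, and all other poles are integers;*
- *$s_0$ is a root of $b_{f,g}$.*

*(3) Suppose that $s_0$ is the smallest root inducing a given eigenvalue, and that this eigenvalue has a Jordan block of size $k$. Then $g$ in (2) can be chosen such that $s_0$ is also a pole of order at least $k$ of the distribution $g|f|^{2s}$ near $0$.*

So every eigenvalue is induced by a number that is, for one and the same form, a topological pole, a complex pole and a Bernstein root. The pole occurs at the origin itself, also for non-isolated singularities. For zeta functions twisted by a character of $g$, we can arrange that $s_0$ is the only pole (Theorem 3.4).

**0.5.** Kashiwara [Ka1] and Lichtin [Li] located the roots of $b_f$ in infinite arithmetic progressions attached to the components of a resolution. Dirks and Mustață [DM] treated $gf^s$. Our main step, Proposition 2.3, shows that for $\mathfrak a_m$ only one period of each progression survives. It rests on an explicit first order functional equation, obtained by lifting the Euler field of a component with Serre vanishing.

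The idea of prescribing the orders of $\omega$ on the resolution is taken from [Ve1]. Euler characteristics of general ample divisors were used in a related way in [BV].

**0.6.** Our results fall short of the full question of Veys. The forms vanish to high order, so $dx$ is not among them, and we prove nothing new about the monodromy conjecture itself. The integral poles in (2) are not claimed to be roots; see Example 3.7.

## 1. Bernstein polynomials and zeta functions

**1.1.** Let $\mathcal O$ be the local ring of $\mathbb A^n$ at $0$ and $\mathcal D$ its ring of differential operators. For a nonzero ideal $\mathfrak a\subset\mathcal O$ put
$$M(\mathfrak a):=\mathcal D[s]\,\mathfrak af^s\subset\mathcal O[s,1/f]f^s .$$

**Definition.** The *Bernstein polynomial* $b_{f,\mathfrak a}$ is the minimal polynomial of $s$ on $M(\mathfrak a)/M(f\mathfrak a)$.

Thus $b_{f,g}$ is the monic polynomial of least degree with $b_{f,g}(s)gf^s\in\mathcal D[s]gf^{s+1}$, and $b_{f,1}=b_f$. The variable $s$ is central, so we can localize these modules at the ideal $(s-s_0)$ of $\mathbb C[s]$. We denote this by a subscript $s_0$. Then
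$$b_{f,\mathfrak a}(s_0)=0\iff M(\mathfrak a)_{s_0}\ne M(f\mathfrak a)_{s_0}.$$

**1.2.** A *monodromy eigenvalue of $f$ near $0$* is an eigenvalue of the monodromy on the cohomology of the Milnor fibre at points of $\{f=0\}$ arbitrarily close to $0$, possibly $0$ itself. Jordan blocks are understood in the same way. We say that $s_0$ *induces* $\exp(2\pi\sqrt{-1}s_0)$. We need two known results.

**Theorem** [Ka2], [Ma]. *Every root of $b_f$ induces a monodromy eigenvalue of $f$ near $0$.*

**Theorem** [Ba]. *Suppose that the monodromy of $f$ at $P$ has a Jordan block of size $k$ with eigenvalue $\exp(-2\pi\sqrt{-1}u)$, where $0\le u<1$. Then on every neighbourhood of $P$ the distribution $|f|^{2s}$ has a pole of order at least $k$ at $s=-n-u$.*

Barlet's statement locates the pole more precisely, using the cohomological degree. The form above follows since $|f|^{2(s+1)}=|f|^2\,|f|^{2s}$.

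**1.3.** Let $\omega=g\,dx$, and let $\pi$ be an embedded resolution of $\{fg=0\}$ with components $E_i$. Write $N_i$ and $a_i-1$ for the multiplicities of $\pi^*f$ and $\pi^*\omega$ along $E_i$. Put $E_I=\bigcap_{i\in I}E_i$ and $E_I^\circ=E_I\setminus\bigcup_{j\notin I}E_j$.

**Definition** [DL], [Ve1]. The *topological zeta function* of $(f,\omega)$ at $P$ is
$$Z_{top,P}(f,\omega;s):=\sum_I\chi(E_I^\circ\cap\pi^{-1}\{P\})\prod_{i\in I}\frac1{a_i+sN_i}.$$
For $\ell\ge2$, the *twisted* function $Z^{(\ell)}_{top,P}(f,\omega;s)$ is the same sum, restricted to those $I$ for which $\ell$ divides $\operatorname{ord}_{E_i}g$ for all $i\in I$.

Neither depends on $\pi$. They are the topological counterparts of the $p$-adic integrals of $|f|^s|g|$ and of $|f|^s|g|\,\kappa(\operatorname{ac}g)$, where $\kappa$ is a character of order $\ell$ and $\operatorname{ac}$ is the angular component. The twist is natural here, since the complex distribution $g|f|^{2s}$ also involves the argument of $g$.

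## 2. Ample ideals

**2.1.** Let $X$ be an affine open neighbourhood of $0$. Fix an embedded resolution $\pi:Y\to X$ of $\{f=0\}$ that is a composition of blow-ups with centres over $\{f=0\}$, the first centre being the origin.

From now on $E=\bigcup_{i\in S}E_i$ denotes $\pi^{-1}\{f=0\}$, and the strata $E_I^\circ$ refer to this divisor. Let $N_i$ and $\nu_i-1$ be the multiplicities of $\pi^*f$ and $\pi^*dx$ along $E_i$. After shrinking $X$, every $E_i$ meets $\pi^{-1}\{0\}$.

The maximal ideal of $0$ pulls back to a globally generated sheaf $\mathcal O_Y(-\sum\mu_iE_i)$. Hence $\pi^{-1}\{0\}=\bigcup_{i\in S_0}E_i$, where $S_0=\{i\mid\mu_i>0\}$.

Choose positive integers $c_i$ such that

- (i) $L:=-\sum c_iE_i$ is ample;
- (ii) the numbers $c_i/N_i$ are pairwise different;
- (iii) $c_j/N_j>c_i/N_i$ whenever $j\in S_0$ and $i\notin S_0$.

Such integers exist. Some divisor supported on $E$ is ample, by the construction of $\pi$. Adding to its vector $c$ large multiples of $(N_i)$ and of $(\mu_i)$ preserves ampleness, and gives positivity and (iii). A small rational perturbation, followed by scaling, gives (ii).

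**2.2.** For $a\in\mathbb Z^S$ put
$$F^p(a):=\Omega^p_Y(\log E)\Bigl(-\sum a_iE_i\Bigr),\qquad
\mathfrak a(a):=\{g\in\mathcal O(X)\mid\operatorname{ord}_{E_i}g\ge a_i-\nu_i\text{ for all }i\}.$$
The sheaves $F^\bullet(a)$ are stable under $d$ and under exterior product with logarithmic forms. Write $N=(N_i)$, and let $e_i$ be the standard basis of $\mathbb Z^S$. If all $a_i\ge\nu_i$, then
$$\Gamma(Y,F^n(a))=\mathfrak a(a)\,dx\qquad\text{and}\qquad\mathfrak a(a+N)=f\,\mathfrak a(a).$$
We abbreviate $M(\mathfrak a(a)\mathcal O)$ to $M(a)$.

**Definition.** We set $\mathfrak a_m:=\mathfrak a(mc)$ and
$$B_m:=\{a\in\mathbb Z^S\mid mc_i\le a_i\le mc_i+N_i\text{ for all }i\}.$$

For $a\in B_m$, the difference $a-mc$ runs through a finite set independent of $m$. By (i), (ii) and Serre's theorems, the following hold for all sufficiently large $m$.

- **(A)** For $a\in B_m$ we have $a_i\ge\nu_i+2$ for all $i$, the sheaf $F^n(a)$ is globally generated, and $H^1(Y,F^{n-1}(a))=0$.
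- **(B)** The intervals $W_i:=[-mc_i/N_i-1,\,-mc_i/N_i]$ are pairwise disjoint, and lie to the left of all roots of $b_f$.

We assume (A) and (B) throughout.

**2.3. Proposition.** *If $a$ and $a+e_i$ belong to $B_m$, then*
$$(N_is+a_i)\,M(a)\subset M(a+e_i).$$

*Proof.* Let $g\in\mathfrak a(a)$, and regard $\omega=g\,dx$ as a section of $F^n(a)$. Near a point of $E_i$ choose coordinates $y$ adapted to $E$, with $E_i=\{y_1=0\}$, and put $\theta=y_1\,\partial/\partial y_1$.

Contraction of logarithmic $1$-forms with $\theta$, followed by restriction to $E_i$, is the residue along $E_i$. So the restriction of $\theta$ to $E_i$, as a logarithmic vector field, does not depend on the coordinates. The local forms $\iota_\theta\omega$ therefore define a global section of $F^{n-1}(a)/F^{n-1}(a+e_i)$. By (A) it lifts to some $\eta\in\Gamma(Y,F^{n-1}(a))$.

Locally $\eta-\iota_\theta\omega$ lies in $F^{n-1}(a+e_i)$. Also $d\iota_\theta\omega$ is the Lie derivative of $\omega$ along $\theta$, and $\beta\wedge\iota_\theta\omega=\beta(\theta)\,\omega$ for every $1$-form $\beta$. Modulo $y_1$ we have $\theta(f)/f\equiv N_i$ and $\theta(x_j)\equiv0$. Hence, modulo $F^n(a+e_i)$,
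$$d\eta\equiv a_i\omega,\qquad\frac{df}f\wedge\eta\equiv N_i\omega,\qquad dx_j\wedge\eta\equiv0 .$$
Thus there are $h,h',g_1,\dots,g_n\in\mathfrak a(a+e_i)$ with
$$d\eta=(a_ig+h)\,dx,\qquad\frac{df}f\wedge\eta=(N_ig+h')\,dx,\qquad dx_j\wedge\eta=g_j\,dx .$$

The last equalities say that the $g_j$ are, up to sign, the coefficients of $\eta$ in the coordinates $x$. So $d(f^s\eta)=\sum_j\partial_j(g_jf^s)\,dx$. On the other hand, $d(f^s\eta)=f^s(d\eta+s\frac{df}f\wedge\eta)$. Comparing the two gives
$$(N_is+a_i)\,gf^s=\sum_{j=1}^n\partial_j(g_jf^s)-(h+sh')f^s\ \in\ M(a+e_i).\qquad\square$$

**2.4.** For $a\in B_m$ put
$$p_a(s):=\prod_{i\in S}\ \prod_{k=mc_i}^{a_i-1}(N_is+k).$$

**Corollary.** *(1) For $a\in B_m$ we have $p_a(s)M(mc)\subset M(a)\subset M(mc)$.*

*(2) The roots of $b_{f,\mathfrak a_m}$ are simple. Each is of the form $s_0=-k/N_i$ with $mc_i\le k<mc_i+N_i$, for a unique pair $(i,k)$.*

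*(3) Let $s_0=-k/N_i$ be such a root, and let $a\in B_m$ satisfy $a_i=k$. Then*
$$M(a)_{s_0}=M(mc)_{s_0}\ne M(mc+N)_{s_0}.$$

*Proof.* For (1), go from $mc$ to $a$ by steps $e_i$ inside $B_m$, and apply Proposition 2.3 at each step.

Taking $a=mc+N$ shows that $b_{f,\mathfrak a_m}$ divides $p_{mc+N}$. The zeros of this polynomial are simple by (B). This gives (2).

In (3), the factors of $p_a$ with index $i$ are $N_is+k'$ with $k'<k$. Those with index $j\ne i$ vanish only in $W_j$. So $p_a(s_0)\ne0$, and the equality follows from (1). The inequality expresses that $s_0$ is a root. $\square$

**2.5.** For $a\in B_m$, fix a finite-dimensional vector space $V(a)$ that generates the ideal $\mathfrak a(a)$. A *general* element of $\mathfrak a(a)$ means an element of a suitable nonempty Zariski open subset of $V(a)$.

**Corollary.** *In the situation of 2.4(3), $s_0$ is a root of $b_{f,g}$ for general $g\in\mathfrak a(a)$.*

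*Proof.* By 2.4(3), the $g\in V(a)$ with $gf^s\in M(mc+N)_{s_0}$ form a proper linear subspace. Take $g$ outside it. Since $g\in\mathfrak a_m$, we have
$$b_{f,g}(s)\,gf^s\in\mathcal D[s]\,gf^{s+1}\subset M(mc+N).$$
So $b_{f,g}$ is not invertible at $s_0$. $\square$

**2.6.** We now compare these roots with the poles of complex integrals. Let $o(\sigma)$ be the largest pole order at $s=\sigma$ among the germs at $0$ of the distributions $g|f|^{2s}$, for $g\in\mathfrak a_m$.

**Lemma.** *We have $o(\sigma)=0$ for $\sigma>-\min_i mc_i/N_i$. For every real $\sigma$,*
$$o(\sigma)\le\begin{cases}o(\sigma+1)+1&\text{if }b_{f,\mathfrak a_m}(\sigma)=0,\\ o(\sigma+1)&\text{otherwise.}\end{cases}$$

*Proof.* Pull back to $Y$ and use a partition of unity. The integrand becomes
$$\prod_iy_i^{\,N_is+mc_i-1}\,\bar y_i^{\,N_is+\nu_i-1}$$
times a test function that is entire in $s$. The distribution $z^\alpha\bar z^\beta$, with $\alpha-\beta\in\mathbb Z$ fixed, has poles only where $\alpha$ and $\beta$ are both negative integers [GS, Appendix B]. This proves the first assertion. It also proves the second for $\sigma>-\min_imc_i/N_i$.

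For the remaining $\sigma$ we have $b_f(\sigma)\ne0$, by (B). Given $g\in\mathfrak a_m$, write
$$b_{f,\mathfrak a_m}(s)\,gf^s=\sum_jP_j(s)\,(h_jf^{s+1}),\qquad b_f(s)f^s=Q(s)f^{s+1},$$
with $h_j\in\mathfrak a_m$ and $P_j,Q\in\mathcal D[s]$. The polynomial $b_f$ has rational coefficients, and the conjugate operator $\bar Q$ commutes with holomorphic operators. Hence, near $0$,
$$b_f(s)\,b_{f,\mathfrak a_m}(s)\,g|f|^{2s}=\sum_jP_j(s)\,\bar Q(s)\bigl(h_j|f|^{2(s+1)}\bigr).$$
This holds for $\Re(s)\gg0$, and then everywhere by meromorphic continuation. At $\sigma$, the right side has a pole of order at most $o(\sigma+1)$. Since the roots of $b_{f,\mathfrak a_m}$ are simple, the lemma follows. $\square$

**2.7. Proposition.** *(1) Every root of $b_{f,\mathfrak a_m}$ induces a monodromy eigenvalue of $f$ near $0$.*

*(2) Let $\lambda$ be a monodromy eigenvalue of $f$ near $0$ with a Jordan block of size $k\ge1$. Then at least $k$ roots of $b_{f,\mathfrak a_m}$ induce $\lambda$, and the smallest of them, $s_0$, satisfies $o(s_0)\ge k$.*

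*Proof.* We have $f^r\in\mathfrak a_m$ for all large $r$. So $M(mc)/M(mc+N)$ is a subquotient of $\mathcal D[s]f^s/\mathcal D[s]f^{s+r+1}$, which is killed by $b_f(s)b_f(s+1)\cdots b_f(s+r)$. Now (1) follows from the first theorem in (1.2).

For (2), write $\lambda=\exp(-2\pi\sqrt{-1}u)$ with $0\le u<1$. By Barlet's theorem, the germ at $0$ of $|f|^{2s}$ has a pole of order at least $k$ at $-n-u$. Since
$$|f|^{2(s+r)}=\bar f^{\,r}\cdot f^r|f|^{2s},$$
we get $o(-n-u-r)\ge k$ for all large $r$.

Let $\sigma$ decrease through $-u+\mathbb Z$. By Lemma 2.6, $o(\sigma)$ starts at $0$ and can increase only at roots of $b_{f,\mathfrak a_m}$, each time by at most $1$. So there are at least $k$ roots in $-u+\mathbb Z$. No increase occurs below the smallest one, whence $o(s_0)\ge k$. $\square$

## 3. Poles

**3.1.** Let $a\in B_m$, and let $g\in\mathfrak a(a)$ be general. By (A), the space $V(a)\,dx$ generates $F^n(a)$. By Bertini's theorem,
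$$\operatorname{div}(\pi^*g)=\sum_{i\in S}(a_i-\nu_i)E_i+H,$$
where $H$ is smooth and transversal to all $E_I$. So $\pi$ is also an embedded resolution of $\{fg=0\}$.

For $\omega=g\,dx$, the component $E_i$ contributes the factor $1/(a_i+sN_i)$, and $H$ contributes $1/2$. Therefore
$$Z_{top,0}(f,\omega;s)=\sum_{I\cap S_0\ne\emptyset}w_I\prod_{i\in I}\frac1{a_i+sN_i},\qquad w_I:=\chi(E_I^\circ)-\tfrac12\chi(E_I^\circ\cap H).$$

**3.2. Proposition.** *For $m$ sufficiently large, for every $a\in B_m$ and for general $g\in\mathfrak a(a)$, the poles of $Z_{top,0}(f,g\,dx;s)$ are exactly the numbers $-a_i/N_i$ with $i\in S$. They are all simple.*

*Proof.* These numbers are pairwise different by (B). It suffices to show that no residue vanishes. The estimates below are uniform in $a$, since $a-mc$ takes finitely many values.

Suppose that $I$ meets $S_0$ and that $E_I\ne\emptyset$. Then $E_I$ is smooth and projective, of pure dimension $e=n-|I|$, and $L^e\cdot E_I>0$. The class of $H$ is $mL$ plus one of finitely many fixed classes. For $e\ge1$, adjunction gives
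$$\chi(E_I\cap H)=\int_{E_I}c(T_{E_I})\frac H{1+H}=(-1)^{e-1}(L^e\cdot E_I)\,m^e+O(m^{e-1}).$$
By inclusion and exclusion the same estimate holds for $E_I^\circ\cap H$. Hence
$$w_I=\frac{(-1)^e}2(L^e\cdot E_I)\,m^e+O(m^{e-1})\qquad(e\ge1).$$
For $e=0$ the divisor $H$ misses $E_I$, and $w_I$ is the number of points of $E_I$.

The residue at $-a_i/N_i$ is
$$\frac1{N_i}\sum_{\substack{I\ni i\\ I\cap S_0\ne\emptyset}}w_I\prod_{j\in I\setminus\{i\}}\frac1{\alpha_j},\qquad
\alpha_j=a_j-\frac{a_i}{N_i}N_j=mN_j\Bigl(\frac{c_j}{N_j}-\frac{c_i}{N_i}\Bigr)+O(1).$$
By (ii), each term with $E_I\ne\emptyset$ has exact order $m^{n+1-2|I|}$.

If $i\in S_0$, the term $I=\{i\}$ dominates all others.

If $i\notin S_0$, the dominant terms are those with $I=\{i,j\}$, where $j\in S_0$ and $E_i\cap E_j\ne\emptyset$. There is at least one, since $E_i$ meets $\pi^{-1}\{0\}$. By (iii) the corresponding $\alpha_j$ are positive for large $m$, so these terms all have the same sign.

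In both cases the residue is nonzero for large $m$. $\square$

**3.3.** *Proof of Theorem 0.4.* Part (1) is Corollary 2.4(2) together with Proposition 2.7.

Let $s_0$ be a root of $b_{f,\mathfrak a_m}$, and let $i$ be the index attached to it in 2.4(2). Put $a_i=-s_0N_i$. For $j\ne i$, let $a_j$ be the least multiple of $N_j$ that is at least $mc_j$. Then $a\in B_m$.

Take a general $g\in\mathfrak a(a)\subset\mathfrak a_m$. By Proposition 3.2, the poles of $Z_{top,0}(f,g\,dx;s)$ are $s_0$ and the integers $-a_j/N_j$ with $j\neq i$. By Corollary 2.5, $s_0$ is a root of $b_{f,g}$. This proves (2).

In the situation of (3), Proposition 2.7 provides $h\in\mathfrak a_m$ such that the germ of $h|f|^{2s}$ has a pole of order at least $k$ at $s_0$. By 2.4(1),
$$p_a(s)\,hf^s=\sum_jP_j(s)\,(g_jf^s)$$
with $g_j\in V(a)$ and $P_j\in\mathcal D[s]$. The same identity holds with $|f|^{2s}$ in place of $f^s$, and we saw in 2.4 that $p_a(s_0)\ne0$.

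So some $g_j|f|^{2s}$ has a pole of order at least $k$ at $s_0$. The $g\in V(a)$ for which the order is smaller therefore form a proper linear subspace, and a general $g$ avoids it. $\square$

**3.4.** The integral poles disappear after a twist.

**Theorem.** *Let $m$ be sufficiently large, and let $s_0$ be a root of $b_{f,\mathfrak a_m}$. There exist $g\in\mathfrak a_m$ and $\ell\ge2$ such that $s_0$ is a root of $b_{f,g}$ and*
$$Z^{(\ell)}_{top,P}(f,g\,dx;s)=\frac{C_P}{s-s_0}$$
*for all $P\in X$ with $f(P)=0$. Here $C_P$ is a constant, which is nonzero for some $P$ arbitrarily close to $0$. Statement 0.4(3) also holds for these forms.*

*Proof.* Take $i$ and $a_i=-s_0N_i$ as in (3.3), and put $\ell=a_i-\nu_i$. By (A) we have $\ell\ge2$. For $j\ne i$, choose $a_j\in\{mc_j,mc_j+1\}$ such that $\ell$ does not divide $a_j-\nu_j$. Then $a\in B_m$.

Let $g\in\mathfrak a(a)$ be general. Corollary 2.5 and the last part of (3.3) apply unchanged. Among $H$ and the $E_j$, only $E_i$ has a multiplicity in $\pi^*g$ that is divisible by $\ell$. So the twisted zeta function has the stated form, with
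$$N_iC_P=\chi\bigl((E_i^\circ\setminus H)\cap\pi^{-1}\{P\}\bigr).$$

The variety $\pi(E_i)$ is irreducible and contains $0$. Let $P$ be a general point of it, which we may take arbitrarily close to $0$. By generic smoothness, $\Phi=E_i\cap\pi^{-1}\{P\}$ is smooth and projective, of some pure dimension $e$. The other $E_j$ and $H$ cut out a normal crossings divisor on $\Phi$.

If $e=0$, this divisor is empty and $N_iC_P$ is the number of points of $\Phi$. If $e\ge1$, the computation in (3.2) gives
$$N_iC_P=(-1)^e(L^e\cdot\Phi)\,m^e+O(m^{e-1}).$$
The intersection numbers involved do not depend on the general point $P$. So $C_P\ne0$ for large $m$. $\square$

Thus there is a finite list of twisted zeta functions whose poles are exactly the roots of $b_{f,\mathfrak a_m}$. Each pole is a Bernstein root for its own form, and together they induce exactly the monodromy eigenvalues of $f$ near $0$.

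**3.5.** *Note.* Theorem 0.4(2) also holds for the Hodge and motivic zeta functions. Their poles lie among the same candidates $-a_j/N_j$, and they specialize to the topological zeta function [Ve1, 1.7].

If $f$ is defined over a number field, we can define $X$, $\pi$, the $E_j$ and $g$ over a finite extension of it. Let $K$ be any $p$-adic completion of that extension, and $\varphi$ any locally constant function with compact support in $X(K)$. Igusa's computation on the resolution [Ig] shows that the real parts of the poles of $\int|f|^s|g|\,\varphi\,|dx|$ lie among the $-a_j/N_j$. So, with no exceptional prime, every non-integral real part equals $s_0$ and is a root of $b_{f,g}$.

**3.6.** *Example.* Let $f=x$ on $(\mathbb C^2,0)$, and $g=x-y^k$ with $k\ge2$. A resolution by $k$ blow-ups gives
$$Z_{top,0}(f,g\,dx\wedge dy;s)=\frac1{2k+1+ks}\Bigl(k-\frac12+\frac1{1+s}\Bigr).$$
So $-2-1/k$ is a pole, and it induces a primitive $k$-th root of unity, although the monodromy of $f$ is trivial.

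The Bernstein polynomial of the form rules this pole out. Since $\partial_y^kg$ is a nonzero constant, we have $\mathcal D[s]gx^s=\mathcal D[s]x^s$, and hence $b_{f,g}=s+1$.

**3.7.** *Example.* Let $f=x$ and $g=x^2-y^2$. One blow-up gives
$$Z_{top,0}(f,g\,dx\wedge dy;s)=\frac1{(s+1)(s+4)},$$
while again $b_{f,g}=s+1$. So an integral pole of the untwisted zeta function need not be a root of $b_{f,g}$, even when the strict transform of $\{g=0\}$ is transversal to $E$.
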